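\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Lie identities and $p$-length]{Lie identities of Sylow subgroups\\ and the $p$-length of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A law in a finite $p$-group gives rise to a multilinear identity in its associated Lie algebra. Wilson asked whether a law in a Sylow $p$-subgroup bounds the $p$-length of a finite $p$-soluble group. We answer completely the analogous question for multilinear Lie identities: such an identity bounds the $p$-length if and only if it fails in the two-dimensional nonabelian Lie algebra. These identities also bound the non-$p$-soluble length of an arbitrary finite group. The negative half of the answer follows from an embedding theorem: every finite soluble group embeds in a finite soluble group all of whose Sylow subgroups have metabelian Lie algebras. One can also make the Lie algebra of a Sylow $p$-subgroup isomorphic to that of a group of exponent dividing $p^3$, or dividing $p^2$ if $p\geq 5$. Wilson's original problem is not decided here.
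\end{abstract}

\maketitle

\section{Introduction}

A finite group is \emph{$p$-soluble} if each of its composition factors has order $p$ or order coprime to $p$. Its \emph{$p$-length} is the number of $p$-factors in its upper $p$-series. For an arbitrary finite group $G$, Khukhro and Shumyatsky \cite{KS} consider normal series in which each factor is $p$-soluble or is a direct product of nonabelian simple groups of order divisible by $p$. The least possible number of factors of the second kind is the \emph{non-$p$-soluble length} $\lambda_p(G)$.

Bounds for these lengths reduce problems on finite and profinite groups to $p$-groups, as in the work of Hall and Higman \cite{HH} on the Restricted Burnside Problem and of Wilson \cite{Wi} on periodic profinite groups. A $p$-group $P$ is in turn studied through the Lie ring and the Lie algebra
$$
L(P)=\bigoplus_i\gamma_i(P)/\gamma_{i+1}(P),\qquad
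L_p(P)=\bigoplus_i D_i(P)/D_{i+1}(P),
$$
where $D_i(P)=\prod_{jp^k\geq i}\gamma_j(P)^{p^k}$. A law in $P$ yields a multilinear Lie identity \cite{WZ}, and Zelmanov's finiteness theorem for periodic groups \cite{Ze} needs only this identity, rather than the law.

Wilson asked whether every nontrivial law in a Sylow $p$-subgroup bounds the $p$-length \cite[Problem~9.68]{Ko}, and the same question for $\lambda_p$ is Problem~1.3 in \cite{KS}. Both lengths are bounded in terms of the derived length, or the exponent, of a Sylow $p$-subgroup; see \cite{HH,KS}. For laws of the whole group there are bounds for the nonsoluble length \cite{FLP} and the Fitting height \cite{LP}.

In the present paper we determine when the Lie identity alone is enough to bound the $p$-length. Let $\mathfrak b$ be the Lie algebra over $\F_p$ with basis $e,h$ and product $[e,h]=e$.

\begin{theorem}\label{t-main}
Let $f$ be a multilinear Lie polynomial over $\F_p$. Consider the finite $p$-soluble groups with a Sylow $p$-subgroup $P$ such that $L_p(P)$ satisfies the identity $f=0$. The $p$-lengths of these groups are bounded if and only if $f=0$ is not an identity of $\mathfrak b$.

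The same is true with $L(P)/pL(P)$ in place of $L_p(P)$.
\end{theorem}

The multilinear identities of $\mathfrak b$ are those of all metabelian Lie algebras (Lemma~\ref{l-b}). The ``only if'' part therefore follows from the next theorem, which treats several primes at once. A finite group is \emph{$\pi$-soluble} if it is $p$-soluble for every $p$ in the set of primes $\pi$.

\begin{theorem}\label{t-emb}
Let $H$ be a finite $\pi$-soluble group. For each $p\in\pi$ choose one of the following conditions on a $p$-group $P$, in which isomorphisms are those of graded restricted Lie algebras:

\emph{(a)} $L_p(P)\cong L_p(P^*)$ for a metabelian $p$-group $P^*$, and both $L_p(P)$ and $L(P)$ are metabelian;

\emph{(b)} $L_p(P)\cong L_p(P^*)$ for a $p$-group $P^*$ whose exponent divides $p^3$, and divides $p^2$ if $p\geq5$.

Then $H$ embeds in a finite group $G$, with the same composition factors apart from multiplicities, whose Sylow $p$-subgroups satisfy the chosen condition for every $p\in\pi$.
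\end{theorem}

Thus the Hall--Higman theorems on derived length and on exponent have no Lie analogues. The exponent $p^2$ in (b) cannot be lowered to $p$. Indeed, the Lie algebra of a group of exponent $p$ satisfies $\sum_{\sigma\in S_{p-1}}[x_0,x_{\sigma(1)},\dots,x_{\sigma(p-1)}]=0$ (see \cite{VL}), and this identity fails in $\mathfrak b$.

It was known that a Lie identity need not restrict the subgroups of a pro-$p$ group. The Nottingham group has a Lie algebra with an identity and contains every finite $p$-group; see \cite{Ca}. In Theorem~\ref{t-emb} the identity is the metabelian one, and the $p$-group is a full Sylow subgroup of a group of arbitrarily large $p$-length.

The ``if'' part of Theorem~\ref{t-main} holds in a stronger form, with bounds independent of $p$. We write ``$n$-bounded'' for ``bounded above in terms of $n$ only''.

\begin{theorem}\label{t-bound}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Suppose that $L_p(P)$ or $L(P)/pL(P)$ satisfies a multilinear identity of degree $n+1\geq2$ that fails in $\mathfrak b$.

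\emph{(a)} If $G$ is $p$-soluble, then the Sylow $p$-subgroups of $G/O_{p',p}(G)$ have $n$-bounded exponent and nilpotency class. In particular, the $p$-length of $G$ is $n$-bounded.

\emph{(b)} For any $G$, the non-$p$-soluble length $\lambda_p(G)$ is $n$-bounded.
\end{theorem}

The closest earlier results are due to Khukhro \cite{Kh}, for powerful Sylow subgroups, and to Gonz\'alez-S\'anchez and Spagnuolo \cite{GS}, for Sylow subgroups satisfying more general power-commutator conditions. Their hypotheses make $L_p(P)$ nilpotent of bounded class, so Theorem~\ref{t-bound} applies to them, although it does not give their numerical bounds.

Our theorems concern Lie identities and do not decide the two problems on laws quoted above. In particular, the Sylow subgroups in Theorem~\ref{t-emb} satisfy no common law. We have also been unable to answer the following question for the identities of $\mathfrak b$.

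\begin{problem}
Does every nontrivial multilinear identity of $L_p(P)$ bound the non-$p$-soluble length of finite groups with Sylow $p$-subgroup $P$?
\end{problem}

The classification of finite simple groups is used only in Theorem~\ref{t-bound}(b), through the results of \cite{KS}.

\section{Preliminaries}

All groups are finite, and modules are finite-dimensional right modules. Let $P$ be a $p$-group and $I$ the augmentation ideal of $\F_pP$. We recall the theory of Jennings, Lazard and Quillen; see \cite[Chapters~11, 12]{DDMS} and \cite{Qu}. The subgroups $D_i=D_i(P)$ form the fastest descending series with $D_1=P$, $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$. Moreover, $D_i=P\cap(1+I^i)$. The Lie algebra $L=L_p(P)$ is restricted, and the maps $gD_{i+1}\mapsto g-1+I^{i+1}$ identify its restricted enveloping algebra $u(L)$ with $\bigoplus I^i/I^{i+1}$.

For $T\leq P$ we put
$$
L_T=\bigoplus_i (T\cap D_i)D_{i+1}/D_{i+1}.
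$$
This is a restricted subalgebra of dimension $\log_p|T|$, and it is an ideal if $T$ is normal. For an $\F_pP$-module $V$ we put
$$
\gr V=\bigoplus_{i\geq1}VI^{i-1}/VI^{i}.
$$
This is a graded $u(L)$-module generated by its first component $V_P=V/VI$. We use the same notation over extension fields of $\F_p$.

\begin{lemma}\label{l-split}
For an $\F_pP$-module $V$ we have $D_i(V\rtimes P)=VI^{i-1}\rtimes D_i(P)$. Hence $L_p(V\rtimes P)=\gr V\rtimes L_p(P)$, where $\gr V$ is an abelian ideal with zero $p$-map.
\end{lemma}

\begin{proof}
The normal subgroup $E_i=VI^{i-1}\rtimes D_i(P)$ lies in $D_i(V\rtimes P)$, since $VI^{i-1}\leq\gamma_i(V\rtimes P)$. The inclusion $D_j(P)-1\subseteq I^j$ gives $[E_i,E_j]\leq E_{i+j}$. If $g\in D_i(P)$ and $v\in VI^{i-1}$, then $(gv)^p$ is the product of $g^p$ and the vector $v(g-1)^{p-1}\in VI^{pi-1}$. Thus $E_i^p\leq E_{pi}$, and the reverse inclusion follows.
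\end{proof}

\begin{lemma}\label{l-perm}
If $V$ is the permutation module on the cosets of a subgroup $T\leq P$, then $\gr V\cong u(L)/L_Tu(L)$.
\end{lemma}

\begin{proof}
The image of the coset $T$ in $V_P$ generates $\gr V$ and is annihilated by $L_T$. So $\gr V$ is a quotient of $u(L)/L_Tu(L)$. By the Poincar\'e--Birkhoff--Witt theorem, the latter module has dimension $p^{\dim L-\dim L_T}=|P:T|=\dim V$.
\end{proof}

\begin{lemma}\label{l-b}
Let $f$ be a multilinear Lie polynomial in $x_0,\dots,x_n$ over $\F_p$, where $n\geq1$. If $f$ vanishes on $\mathfrak b$, then it vanishes on every metabelian Lie algebra. Otherwise, after renumbering the variables,
$$
f=\sum_{\sigma\in S_n}\alpha_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]\qquad\text{with}\quad \sum_\sigma\alpha_\sigma\neq0.
$$
\end{lemma}

\begin{proof}
We can write $f$ as a linear combination of left-normed commutators beginning with any prescribed variable. In a metabelian algebra the entries after the second may be permuted freely. So on metabelian algebras $f$ agrees with some polynomial
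$$
\sum_{j=1}^n\beta_j[x_j,x_0,x_1,\dots,\widehat{x_j},\dots,x_n].
$$
Substituting $e$ for $x_j$ and $h$ for all other variables gives $\beta_je$. If $f$ vanishes on $\mathfrak b$, then all the $\beta_j$ are zero, which proves the first assertion. Otherwise some $\beta_j$ is nonzero. Write $f$ using commutators beginning with $x_j$. The same substitution shows that the sum of the coefficients is $\beta_j$.
\end{proof}

\section{Embedding in groups with prescribed Lie algebras of Sylow subgroups}

We prove Theorem~\ref{t-emb} by modifying an iterated wreath product. At each step we adjoin a direct factor with a central element of very large degree, and we let this element move the new coordinate in the same way as the base group does. As a result, the base group acts trivially on the graded permutation module used at the next step.

Fix a prime $p$ and a class $\mathfrak C_p$ of $p$-groups with the following properties: it contains the trivial group, it is closed under direct products, and for every $s$ it contains a group $C$ with $D_s(C)\neq1$. We call an action of a $p$-group $P$ on a set $\Omega$, not necessarily faithful, \emph{admissible} if $P=K\rtimes B$ with $B\in\mathfrak C_p$ and the following conditions hold.

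\begin{enumerate}
\item[(i)] The ideal $L_K$ is abelian with zero $p$-map. As a graded $L_p(B)$-module it is isomorphic to $\gr E$ for some $\F_pB$-module $E$.
\item[(ii)] For the stabilizer $P_\alpha$ of every point $\alpha\in\Omega$ we have $L_K\subseteq L_{P_\alpha}$.
\item[(iii)] For every $i$ we have $K\cap D_i(P)\leq\gamma_i(P)$.
\end{enumerate}

Since $B$ is a retract of $P$, we have $L_p(P)=L_K\rtimes L_p(B)$. By (i) and Lemma~\ref{l-split},
\begin{equation}\label{e-iso}
L_p(P)\cong L_p(E\rtimes B).
\end{equation}

\begin{lemma}\label{l-step}
Let $P$ act admissibly on $\Omega$, let $V$ be the module of functions $\Omega\to\F_p$, and let $R=V\rtimes P$. Choose $s$ with $D_s(R)=1$, and choose $C\in\mathfrak C_p$ with a central element $z\in D_s(C)$ of order $p$. Then the action of $R\times C$ on $C\times\Omega$ given by
\begin{equation}\label{e-act}
(c,\alpha)\cdot(vg,d)=(cz^{v(\alpha)}d,\ \alpha g)\qquad(v\in V,\ g\in P,\ d\in C)
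\end{equation}
is admissible.
\end{lemma}

\begin{proof}
Such an element $z$ exists whenever $D_s(C)\neq1$, and \eqref{e-act} defines an action because $z$ is central. We use the decomposition $R\times C=VK\rtimes(B\times C)$. Write $L=L_p(P)$. By Lemma~\ref{l-split},
$$
L_p(R\times C)=(\gr V\rtimes L)\oplus L_p(C),\qquad L_{VK}=\gr V\oplus L_K.
$$

By Lemma~\ref{l-perm}, $\gr V$ is a direct sum of modules $u(L)/L_{P_\alpha}u(L)$. Since $L_K$ is an ideal, condition (ii) gives
$$
u(L)L_K=L_Ku(L)\subseteq L_{P_\alpha}u(L).
$$
Thus $L_K$ annihilates $\gr V$, and so $L_{VK}$ is abelian with zero $p$-map. It also follows that $\gr V$ is generated by its first component as an $L_p(B)$-module. If $J$ is the augmentation ideal of $\F_pB$, this means that $VI^i=VJ^i+VI^{i+1}$ for all $i$. By downward induction, $VI^i=VJ^i$. Therefore $\gr V$ is the same whether we regard $V$ as a module for $P$ or for $B$. This proves (i), with the module $V\oplus E$ on which $C$ acts trivially.

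The stabilizer of a point $(c,\alpha)$ is
$$
T=\{(vg,z^{-v(\alpha)})\mid v\in V,\ g\in P_\alpha\}.
$$
Let $1\neq vg\in VP_\alpha$, say $vg\in D_i(R)\setminus D_{i+1}(R)$. Then $i<s$, so $z\in D_{i+1}(C)$. Hence $(vg,1)$ and $(vg,z^{-v(\alpha)})$ have the same image in the $i$-th component of $L_p(R\times C)$. Consequently,
$$
L_T\supseteq L_{VP_\alpha}\supseteq\gr V\oplus L_{P_\alpha}\supseteq L_{VK},
$$
which is (ii). Finally, $VK\cap D_i(R\times C)=VI^{i-1}\rtimes(K\cap D_i(P))\leq\gamma_i(R)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-emb}]
We first choose the classes $\mathfrak C_p$ for $p\in\pi$. For condition (a) we take all abelian $p$-groups; a cyclic group of order $p^{r+1}$ has $D_{p^r}\neq1$. For condition (b) with $p\leq3$ we take the groups of exponent dividing $p^2$. These include the regular wreath product of a group of order $p$ by an elementary abelian group of order $p^r$, which has nilpotency class greater than $r$. For condition (b) with $p\geq5$ we take the groups of exponent dividing $p$. Their nilpotency classes are unbounded by Razmyslov's theorem \cite{Ra}.

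Let $F_1,\dots,F_m$ be the factors of a composition series of $H$, listed from the top. Let $W_0=1$ act on a one-point set $\Delta_0$, and let $W_j=F_j^{\Delta_{j-1}}\rtimes W_{j-1}$ act on $\Delta_j=F_j\times\Delta_{j-1}$ in the usual way. By the theorem of Krasner and Kaloujnine \cite{KK}, $H$ embeds in $W_m$.

We define groups $G_j$ acting on sets $\Omega_j$, starting with $G_0=1$ and $\Omega_0=\Delta_0$. If $F_j$ is a $\pi'$-group, we put
$$
G_j=F_j^{\Omega_{j-1}}\rtimes G_{j-1},\qquad \Omega_j=F_j\times\Omega_{j-1},
$$
with the usual action. If $|F_j|=p\in\pi$, we choose $s$ such that $D_s(R)=1$ for a Sylow $p$-subgroup $R$ of $F_j^{\Omega_{j-1}}\rtimes G_{j-1}$. We take $C_j\in\mathfrak C_p$ with a central element $z\in D_s(C_j)$ of order $p$, identify $F_j$ with $\langle z\rangle$, and put
$$
G_j=(F_j^{\Omega_{j-1}}\rtimes G_{j-1})\times C_j,\qquad\Omega_j=C_j\times\Omega_{j-1}.
$$
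The action is given by \eqref{e-act}, where now $g$ ranges over $G_{j-1}$.

By induction, $G_j$ contains a copy of $W_j$ acting in the usual way on a subset $\Delta_j\subseteq\Omega_j$. Indeed, the functions supported on $\Delta_{j-1}$ generate, together with $W_{j-1}$, such a copy, and it preserves $F_j\times\Delta_{j-1}$. Hence $H$ embeds in $G=G_m$. Clearly, $G$ and $H$ have the same composition factors apart from multiplicities.

Now fix $p\in\pi$. We claim that $G_j$ has a Sylow $p$-subgroup $P_j$ acting admissibly on $\Omega_j$. This is trivial for $j=0$. If $|F_j|=p$, the step of induction is Lemma~\ref{l-step}. Otherwise $|G_j:G_{j-1}|$ is coprime to $p$, and we take $P_j=P_{j-1}$. This group moves only the second coordinate of $\Omega_j$, so its point stabilizers are unchanged. The claim follows.

Thus $P=P_m$ satisfies \eqref{e-iso}, and we put $P^*=E\rtimes B$. Since $E$ is elementary abelian, $P^*$ has the required exponent in case (b). In case (a) the group $B$ is abelian, so $P^*$ and $L_p(P)=L_K\rtimes L_p(B)$ are metabelian. Moreover, $\gamma_i(P)\leq K\cap D_i(P)$ for $i\geq2$. By (i) and (iii), for $i,j\geq2$ we obtain
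$$
[\gamma_i(P),\gamma_j(P)]\leq K\cap D_{i+j+1}(P)\leq\gamma_{i+j+1}(P).
$$
Hence $L(P)$ is metabelian too.
\end{proof}

\section{Identities that bound the $p$-length and the non-$p$-soluble length}

Throughout this section we fix a multilinear polynomial $f$ of degree $n+1\geq2$ that does not vanish on $\mathfrak b$, written as in Lemma~\ref{l-b}. We call a $p$-group $P$ an \emph{$f$-group} if $f$ vanishes on the Lie subalgebra $L^1(P)$ of $L_p(P)$ generated by the first component. This subalgebra is a quotient of $L(P)/pL(P)$, so either hypothesis of Theorem~\ref{t-bound} makes $P$ an $f$-group. Quotients of $f$-groups are $f$-groups.

Let $k$ be a field of characteristic $p$. We call a $kP$-module $V$ \emph{thin} if $\gr V$ is spanned by the elements
$$
vy_1\cdots y_r,\qquad v\in V_P,\quad y_i\in L_p(P),\quad 0\leq r\leq n-1.
$$
The $y_i$ here may have arbitrary degrees. Thinness is preserved by taking quotient modules and by extending scalars, and it depends only on the image of $P$ in $GL(V)$.

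\begin{lemma}\label{l-thin}
\emph{(a)} If $V$ is an $\F_pP$-module and $V\rtimes P$ is an $f$-group, then $V$ is thin.

\emph{(b)} If $V$ is thin and $|P:C_P(V)|=p^t$, then $\dim V\leq(t+1)^{n-1}\dim V_P$.

\emph{(c)} If the permutation module on the cosets of $T\leq P$ is thin, then $|P:T|\leq2^{n-1}$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l-split}, the algebra $L^1(V\rtimes P)$ contains $\gr V$ and $L^1(P)$. Hence $\sum\alpha_\sigma y_{\sigma(1)}\cdots y_{\sigma(n)}$ annihilates $\gr V$ for all $y_i\in L^1(P)$. Reordering a product of $n$ elements of $L^1(P)$ changes it by a combination of shorter products. Since $\sum\alpha_\sigma\neq0$, every product of $n$ such elements acts on $\gr V$ as a combination of shorter ones. It remains to note that $V_P$ generates $\gr V$ as an $L^1(P)$-module.

(b) We can assume that $P$ acts faithfully. Then $\dim L_p(P)=t$, and the products of at most $n-1$ elements of $L_p(P)$ span a space of dimension at most $(t+1)^{n-1}$.

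(c) Let $|P:T|=p^m$ and $L=L_p(P)$. Take an ordered basis of $L$ consisting of a basis of $L_T$ followed by elements $y_1,\dots,y_m$. The monomials $y_1^{a_1}\cdots y_m^{a_m}$ with $0\leq a_i<p$ form a basis of $u(L)/L_Tu(L)$. The image of a product of at most $n-1$ elements of $L$ involves only monomials with $\sum a_i\leq n-1$. By Lemma~\ref{l-perm} we get $m(p-1)\leq n-1$, whence $p^m\leq2^{m(p-1)}\leq2^{n-1}$.
\end{proof}

Part (c) will deal with induced modules. The other modules we meet are those of groups of class at most two with cyclic centre, as in Theorem~B of Hall and Higman. For them we shall combine part (b) with the following estimate.

\begin{lemma}\label{l-coinv}
Let $k$ be algebraically closed. Let an abelian $p$-group $A$ act on a nilpotent $p'$-group $Q$ of class at most $2$. Let $W$ be a $k[QA]$-module whose restriction to $Q$ is a direct sum of copies of one faithful irreducible module. Then
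$$
\dim W_A\leq|A:C_A(Q)|^{-1/4}\dim W.
$$
\end{lemma}

\begin{proof}
We use induction on $|A:C_A(Q)|$, the case where this index is $1$ being trivial. The functor $W\mapsto W_A$ is right exact, so we can assume that $W$ is irreducible. Since $QA/Q$ is a $p$-group and $W$ is homogeneous for $Q$, it is then irreducible for $Q$ by Green's theorem \cite[Theorem~8.11]{Na}. The $p$-group $C_A(Q)$ acts by scalars and hence trivially, so we can assume that $C_A(Q)=1$.

The centre $Z$ of $Q$ acts faithfully by scalars and is therefore centralized by $A$. By coprimeness, $A$ acts faithfully on the abelian group $U=Q/Z$. Commutation induces a nondegenerate $A$-invariant alternating pairing $U\times U\to Z$. Recall that a $p'$-group of class at most $2$ has exactly one irreducible module lying over a given faithful character of its centre, and that the square of the dimension of this module is the index of the centre. In particular, $|U|=(\dim W)^2$, and the elements of a transversal of $Z$ in $Q$ form a basis of $\End_kW$.

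Choose $1\neq b\in A$ with $U_2=C_U(b)$ as large as possible. Put $U_1=[U,b]$, $B=C_A(U_2)$ and $\beta=|B|$. Then $U=U_1\times U_2$, and the factors are $A$-invariant and orthogonal. By the choice of $b$, every nontrivial element of $B$ has centralizer $U_2$ in $U$. Thus the abelian group $B$ acts fixed-point-freely on $U_1\neq1$. Hence $B$ is cyclic and $|U_1|\geq\beta+1$.

The group $B$ permutes the lines spanned by our basis of $\End_kW$ in the same way as it permutes $U$. Counting orbits, we obtain
$$
\dim(\End_kW)_B\leq|U_2|\left(1+\frac{|U_1|-1}{\beta}\right)\leq\frac{2|U|}{\beta+1}\leq\beta^{-1/2}(\dim W)^2.
$$
On the other hand, $(\End_kW)_B=(W^*\otimes W)_B$ maps onto $(W^*)_B\otimes W_B$. The dimension of each of these two factors is the number of Jordan blocks of a generator of $B$ on $W$. Therefore $\dim W_B\leq\beta^{-1/4}\dim W$.

The subgroup $Q_2=C_Q(B)$ is the full inverse image of $U_2$. The pairing is nondegenerate on $U_2$, so $Z(Q_2)=Z$. Also, $C_A(Q_2)=B$. The space $W_B$ is a $k[Q_2A]$-module on which $Z$ acts by a faithful character. Its restriction to $Q_2$ is therefore a sum of copies of one faithful irreducible module. By induction,
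$$
\dim W_A=\dim(W_B)_A\leq|A:B|^{-1/4}\dim W_B\leq|A|^{-1/4}\dim W.\qedhere
$$
\end{proof}

\begin{proposition}\label{p-key}
Let a $p$-group $P$ act on a $p'$-group $Q$. Suppose that some $k[QP]$-module $V$ is faithful for $Q$ and thin for $P$. Then $P/C_P(Q)$ has $n$-bounded exponent and nilpotency class.
\end{proposition}

\begin{proof}
We can assume that $k$ is algebraically closed. The group $Q$ is generated by $P$-invariant Sylow subgroups. By Thompson's theorem \cite[Theorem~5.3.11]{Go}, each of them has a characteristic subgroup of class at most $2$ with the same centralizer in $P$. The intersection of these centralizers is $C_P(Q)$. Hence we can assume that $Q$ is nilpotent of class at most $2$.

Let $V_0$ be a homogeneous component of $V$ as a $kQ$-module, let $T$ be its stabilizer in $P$, and put $m=|P:T|$. Choose an irreducible quotient $W$ of the $k[QT]$-module $V_0$, and let $X$ be the $k[QP]$-module induced from $W$. The sum of the $P$-translates of $V_0$ is a direct summand of $V$ and is induced from $V_0$. So $X$ is a quotient of $V$ and is thin. As a $kP$-module, $X$ maps onto the permutation module on the cosets of $T$, because $W$ has a trivial one-dimensional quotient for $T$. By Lemma~\ref{l-thin}(c), $m\leq2^{n-1}$.

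Let $\bar Q=Q/C_Q(W)$. The subgroup $C_T(\bar Q)$ is a normal $p$-subgroup of $\bar QT$, so it acts trivially on $W$. Hence $C_T(\bar Q)=C_T(W)$. Let $\bar T=T/C_T(W)$ have order $p^t$. The $p$-group $P/C_P(X)$ embeds in $\bar T\wr S_m$, so its order is at most $p^{mt+m-1}$. Since $X_P\cong W_T$, Lemma~\ref{l-thin}(b) gives
$$
\dim W\leq\dim X\leq\big(m(t+1)\big)^{n-1}\dim W_T.
$$
Let $A$ be a maximal abelian normal subgroup of $\bar T$, of order $p^a$. Then $t\leq a(a+1)/2$ by \cite[Satz~III.7.3]{Hu}. By Lemma~\ref{l-coinv}, $\dim W_T\leq\dim W_A\leq p^{-a/4}\dim W$. Combining these inequalities, we obtain
$$
p^{a/4}\leq\Big(2^{n-1}\big(1+a(a+1)/2\big)\Big)^{n-1}.
$$
As $p\geq2$, this shows first that $a$ is $n$-bounded, and then that $p^a$ is $n$-bounded. Hence so are $|\bar T|$ and $|P:C_P(X)|\leq|\bar T|^m\,m!$.

Suppose that $g\in P$ acts trivially on the modules $X$ obtained from all the components $V_0$. Then $[Q,g]$ acts trivially on every irreducible $kQ$-submodule of $V$, so $[Q,g]=1$. Thus $P/C_P(Q)$ is a quotient of a subdirect product of $p$-groups of $n$-bounded order, and the result follows.
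\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-bound}(a)]
Recall that $G$ is $p$-soluble and that its Sylow $p$-subgroups are $f$-groups. We can assume that $O_{p'}(G)=1$. Put $O=O_p(G)$. By \cite[Lemma~1.2.5]{HH}, $G/O$ acts faithfully on $O/\Phi(O)$. Passing to $G/\Phi(O)$, we can assume that $O$ is elementary abelian and self-centralizing.

Let $Q$ be a Hall $p'$-subgroup of $O_{p,p'}(G)$, and put $V=[O,Q]$. Then $O=V\times C_O(Q)$, the subgroup $V$ is normal in $G$, and $Q$ acts faithfully on $V$. By the Frattini argument, $G=ON_G(Q)=V\rtimes N_G(Q)$. If $P_1$ is a Sylow $p$-subgroup of $N_G(Q)$, then $V\rtimes P_1$ is a Sylow $p$-subgroup of $G$. By Lemma~\ref{l-thin}(a), the module $V$ is thin for $P_1$. By Proposition~\ref{p-key}, the group $P_1/C_{P_1}(Q)$ has $n$-bounded exponent and class.

Since $O_p(G/O)=1$, the subgroup $QO/O=O_{p'}(G/O)$ contains its centralizer in $G/O$. Hence $C_{P_1}(Q)\leq O$, and the Sylow $p$-subgroup $P_1O/O$ of $G/O$ is a quotient of $P_1/C_{P_1}(Q)$. This proves the first assertion. The second follows, since the $p$-length of a $p$-soluble group is at most the nilpotency class of its Sylow $p$-subgroup \cite{HH}.
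\end{proof}

For part (b) we need Tate's theorem \cite[Satz~IV.4.7]{Hu}: if $T$ is a Sylow $p$-subgroup of a group and $N$ is a normal subgroup with $N\cap T\leq\Phi(T)$, then $N$ has a normal $p$-complement.

\begin{proof}[Proof of Theorem~\ref{t-bound}(b)]
We can assume that $G\neq1$ and that its $p$-soluble radical is trivial. Then the socle of $G$ is a direct product of nonabelian simple groups $S_i$ of order divisible by $p$. Let $K$ be the kernel of the action of $G$ on the set of the $S_i$. We have $\lambda_p(K)\leq1$ by \cite[Lemma~2.1]{KS}. We claim that every orbit of $P$ on this set has length at most $2^{n-1}$.

Let $\Omega=\{S_1,\dots,S_m\}$ be an orbit, and put $T=N_P(S_1)$. The image of $T$ in $\Aut S_1$ is a Sylow $p$-subgroup of the image of $S_1T$. Applying Tate's theorem to the latter image, we obtain a homomorphism $\chi\colon T\to\F_p$ that vanishes on $C_T(S_1)$ but not on some element $y\in P\cap S_1$.

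Let $\bar P$ be the permutation group induced by $P$ on $\Omega$, and let $V$ be the permutation module $\F_p\Omega$. Choose $t_i\in P$ with $S_1^{t_i}=S_i$ and $t_1=1$. Writing $S_i^g=S_{ig}$, we have the monomial homomorphism
$$
P\longrightarrow V\rtimes\bar P,\qquad g\longmapsto\big(\chi(t_igt_{ig}^{-1})\big)_{i}\cdot\bar g.
$$
For $i\neq1$ the element $t_iyt_i^{-1}$ lies in a simple factor other than $S_1$ and so centralizes $S_1$. Therefore the image of $y$ is a nonzero vector supported at one point. Its conjugates span $V$, so the homomorphism is onto. Hence $V\rtimes\bar P$ is an $f$-group, and the claim follows from Lemma~\ref{l-thin}(a),(c).

In particular, the Sylow $p$-subgroups of $G/K$ have exponent dividing $p^{n-1}$. By \cite[Theorem~1.4]{KS}, a group whose Sylow $p$-subgroups have exponent dividing $p^a$ has $a$-bounded non-$p$-soluble length. Thus $\lambda_p(G)\leq1+\lambda_p(G/K)$ is $n$-bounded.
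\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Now let $f$ be an arbitrary multilinear Lie polynomial. A nontrivial identity of degree $1$ forces $P=1$ and fails in $\mathfrak b$, so we can assume that the degree is at least $2$. If $f$ does not vanish on $\mathfrak b$, the $p$-length is bounded by Theorem~\ref{t-bound}(a).

If $f$ vanishes on $\mathfrak b$, then it vanishes on every metabelian Lie algebra by Lemma~\ref{l-b}. Let $H$ be a soluble group of arbitrarily large $p$-length. By Theorem~\ref{t-emb}(a), $H$ embeds in a soluble group $G$ with a Sylow $p$-subgroup $P$ such that $f$ vanishes on both $L_p(P)$ and $L(P)/pL(P)$. The $p$-length of $G$ is at least that of $H$, so there is no bound.
\end{proof}

\end{document}
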